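\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question*}{Question}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Densest 2-packings of the plane]{On densest packings of the plane\\ with circles of two radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta(r)$ be the greatest density of a packing of the plane with circles of radii $1$ and $r$. We prove that, for every sufficiently small $r$, this density is attained by a periodic packing. Its large circles form a lattice, which is nearly but not always exactly hexagonal, and its small circles fill the triangular interstices of that lattice.

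For these ratios $\delta(r)$ is therefore the solution of a finite problem, and $\delta(r)/\pi$ is piecewise algebraic. The main ingredient is a stability form of Thue's theorem: a packing of equal circles that wastes area at most $\varepsilon L$ in a disc of large radius $L$ has, in the limit, one orientation on most of that disc.
\end{abstract}

\subjclass[2020]{Primary: 52C15. Secondary: 52C26, 82D25}
\maketitle

\section{Introduction}

A \emph{packing} is a family of circles in the plane whose open discs are disjoint. Its \emph{density} is the upper limit, as $x\to\infty$, of the proportion of $[-x,x]^2$ covered by these discs. A packing is \emph{periodic} if two independent translations preserve it, and \emph{compact} if its tangency graph triangulates the plane. For $r\in(0,1)$, let $\delta(r)$ be the supremum of the densities of packings with radii in $\{1,r\}$. We put
\[
\delta_1:=\frac{\pi}{2\sqrt3}\approx0.9069,\qquad
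\delta_\infty:=\delta_1+(1-\delta_1)\delta_1\approx0.9913 .
\]
By Thue's theorem, $\delta_1$ is the greatest density for equal circles.

Kennedy \cite{K} showed that nine ratios admit compact packings with two radii. For three radii, Messerschmidt \cite{M3} bounded the number of possibilities by $13617$, and the exact number is $164$ \cite{FHS}. The number is finite for any number of radii \cite{Mn}.

Much of the interest in these packings comes from density. For each of Kennedy's ratios, $\delta(r)$ is attained by a periodic compact packing \cite{He,K2,BF}. Moreover $\delta(r)=\delta_1$ for $r\geq0.743$ \cite{B}, which was extended by computer to four intervals in \cite{F1}. Describing the whole function is an open problem \cite[Open question 3]{F2}.

None of these exact results reaches below the smallest compact ratio, $5-2\sqrt6\approx0.101$. It is known that $\delta(r)\to\delta_\infty$ as $r\to0$ \cite{dL}. In their numerical study, Uche, Stillinger and Torquato \cite{UST} start from the premise that, for small $r$, one only has to fill the interstice of three mutually tangent large circles as well as possible. Taken literally, this fails for arbitrarily small $r$ (cf.\ Example~\ref{ex:open}), and we know of no proof of any reduction of this kind. This leads to the following.

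\begin{question*}
When $r$ is small, is $\delta(r)$ attained by a periodic packing, and what does such a packing look like?
\end{question*}

Our main goal is to answer this question for \emph{all} sufficiently small $r$ (cf.\ Theorem~\ref{thm:main}). For a triangle $T$, let $n_r(T)$ be the greatest number of circles of radius $r$ that can be packed in $T$ outside the unit discs about its vertices. We prove that there is an $r_0>0$ such that
\begin{equation}\label{eq:main}
\delta(r)=\max_T\frac{\pi/2+\pi r^2\,n_r(T)}{\operatorname{area}(T)}\qquad(0<r<r_0),
\end{equation}
where $T$ ranges over the triangles with sides in $[2,2+r]$. Tiling the plane with an optimal triangle gives a densest packing, with one large circle per period. A consequence is that $\delta(r)/\pi$ is piecewise algebraic on $(0,r_0)$ (cf.\ Section~\ref{sec:exact}).

The argument runs as follows. A simple area count shows that the gaps between large circles should be $O(r)$. If the gaps are narrower than a small circle, the interstices are independent of each other and periodicity follows. If they are wider, the small circles form a connected system which need not fit any period.

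Opening the gaps by about $r$ costs density of order $r$. But the density lost where the small circles meet the large ones is also of order $r$, and its value is unknown. We must therefore show that this unknown loss changes by only $o(r)$ when the gaps are closed. In Section~\ref{sec:walls} we do so by sliding pieces of the boundary layer along long lattice vectors that are almost tangent to a large circle.

Such sliding would be useless if the rows of small circles could bend to follow the large circle, through a hierarchy of grain boundaries with smaller and smaller angles. Our second goal is to exclude this (cf.\ Theorem~\ref{thm:crystal}): a grain boundary between hard circles wastes a fixed area per unit length, \emph{however small its angle}. For quadratic elastic energies, in contrast, the cost tends to zero with the angle \cite{RS}. The closest earlier results we know concern sticky discs \cite{DNP,FKS}, where only exact contacts are rewarded, so that elastic bending does not occur. Our proof turns a packing into an approximate solution of the Helmholtz equation and uses the classical conserved flux of that equation.

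We obtain no explicit value of $r_0$, and the periodicity question for general $r$ remains open. Our estimates give $\delta(r)=\delta_\infty+O(r)$, and they suggest more.

\begin{conjecture*}
The quotient $(\delta_\infty-\delta(r))/r$ converges as $r\to0$.
\end{conjecture*}

\section{Preliminary definitions and local estimates}\label{sec:prelim}

Until Theorem~\ref{thm:main} we rescale so that the small circles have diameter $1$ and the large circles have radius $R:=1/(2r)$. We identify the plane with $\mathbb C$, and write $z\cdot z'$ for the real inner product, $|A|$ for area and $B(z,L)$ for an open disc. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line. We put $a:=\sqrt3/2$, so that $\delta_1=\pi/(4a)$.

A \emph{hexagonal lattice} is a congruent copy of $\mathbb Z+e^{i\pi/3}\mathbb Z$. Its \emph{orientation} is the direction of its shortest vectors, an element of $\mathbb R/\frac\pi3\mathbb Z$.

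A set is \emph{separated} if its points have mutual distances at least $1$. Every separated set extends to a \emph{maximal} one $X$, and then each point of the plane is at distance less than $1$ from $X$. For maximal $X$ and $p\in X$, let $V_p$ be the closed Voronoi cell of $p$, and define the \emph{wasted area} by
\[
\mu(p):=|V_p|-a,\qquad \mu(A):=\sum_{p\in X\cap A}\mu(p).
\]

The next proposition is a classical proof of Thue's theorem (see \cite{Ha}) with its error term retained.

\begin{prop}\label{prop:cell}
Let $X$ be maximal and $p\in X$. Then $0\leq\mu(p)\leq\pi$. There is an absolute constant $\mu_0>0$ such that, if $\mu(p)\leq\mu_0$, then $V_p\subseteq B(p,0.6)$ and exactly six other cells meet $V_p$. Their centers lie within $C\mu(p)$ of the six neighbors of $p$ in some hexagonal lattice $\Lambda_p\ni p$.
\end{prop}

\begin{proof}
The upper bound holds because $V_p\subseteq B(p,1)$. Let $\rho:=1/\sqrt3$. For $q\in X$ with $0<|q-p|<2\rho$, the bisector of $p$ and $q$ cuts a cap from $B(p,\rho)$. Its half-angle $\alpha_q\leq\pi/6$ is given by $2\rho\cos\alpha_q=|q-p|$. The caps are disjoint, since an open disc of radius $\rho$ cannot contain three points of $X$. Thus $\beta:=\pi-\sum\alpha_q\geq0$, and
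\[
|V_p\cap B(p,\rho)|=\rho^2\Bigl(\beta+\sum\tfrac12\sin2\alpha_q\Bigr).
\]
Put $\kappa:=3\sqrt3/(2\pi)<1$ and $h(\alpha):=\frac12\sin2\alpha-\kappa\alpha$. Since $\rho^2\kappa\pi=a$, we get
\[
\mu(p)\geq\rho^2\Bigl((1-\kappa)\beta+\sum h(\alpha_q)\Bigr).
\]
The function $h$ is strictly concave on $[0,\pi/6]$ and vanishes at both ends. Hence $\mu(p)\geq0$ and
\[
\beta+\sum\min(\alpha_q,\pi/6-\alpha_q)\leq C\mu(p).
\]

If $\mu(p)$ is small, it follows that exactly six of the $\alpha_q$ exceed $\pi/12$. The corresponding points are at distance $1+O(\mu(p))$ from $p$, and their consecutive directions differ by $\pi/3+O(\mu(p))$. This gives $\Lambda_p$, and the six bisectors confine $V_p$ to $B(p,0.6)$. The center of a seventh cell meeting $V_p$ would be at distance between $1$ and $1.2$ from $p$, and hence at distance less than $1$ from one of the six points.
\end{proof}

If $\mu(p)>\mu_0$, we let $\Lambda_p$ be any hexagonal lattice through $p$. For $z\in V_p$, let $\theta(z)$ be the orientation of $\Lambda_p$, with ties on cell boundaries broken arbitrarily.

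\begin{prop}\label{prop:patch}
For each $K\geq1$ there is a constant $C_K$ with the following property. Let $X$ be maximal, $p\in X$ and $m:=\mu(B(p,K+2))$. Then:
\begin{enumerate}
\item $\dist(q,\Lambda_p)+|\theta(q)-\theta(p)|\leq C_Km$ for all $q\in X\cap B(p,K)$.
\item $\dist(z,X)\leq C_Km$ for all $z\in\Lambda_p\cap B(p,K)$.
\end{enumerate}
\end{prop}

\begin{proof}
The left sides are bounded, so we may assume that $m$ is small in terms of $K$. Let $z\in B(p,K)$. The cells meeting the segment from $p$ to $z$ give a chain $p=p_0,\ldots,p_j$ in $B(p,K+2)$, with $j\leq CK$ and $z\in V_{p_j}$, in which consecutive cells meet.

By Proposition~\ref{prop:cell}, $p_{l+1}-p_l$ is within $Cm$ of a shortest vector of $\Lambda_{p_l}$, and also of one of $\Lambda_{p_{l+1}}$. So consecutive orientations differ by at most $Cm$. Summing along the chain, $|\theta(p_j)-\theta(p)|$ and $\dist(p_j,\Lambda_p)$ are at most $C_Km$. Taking $z=q$ proves (1). If $z\in\Lambda_p$, then the point of $\Lambda_p$ close to $p_j$ must be $z$, because $|z-p_j|<0.6$. This proves (2).
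\end{proof}

Let $\partial_1A$ be the set of points within distance $1$ of the boundary of $A$.

\begin{prop}\label{prop:count}
Let $A$ be a bounded Borel set. Then $A$ has a separated subset with at least $|A|/a$ points, and every maximal $X$ satisfies
\[
\bigl|\,a\,\#(X\cap A)+\mu(A)-|A|\,\bigr|\leq|\partial_1A| .
\]
\end{prop}

\begin{proof}
For the first assertion, average over the translates of a hexagonal lattice. For the second, the union of the cells $V_p$ with $p\in A$ differs from $A$ only within $\partial_1A$.
\end{proof}

For a closed triangle $T$, let $H(T)$ be the set of its points at distance at least $R+\frac12$ from each vertex. Let $N(T)$ be the greatest size of a separated subset of $H(T)$. We write $T_0$ for the equilateral triangle of side $2R$.

\section{Orientation analysis}\label{sec:orientation}

In this section $X$ is maximal. We encode $X$ by a function that is locally close to a sum of six plane waves, and show that the flux of each wave is conserved except where area is wasted. The essential point is that the constant in this conservation law does not depend on how finely we distinguish between directions.

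Let $k:=4\pi/\sqrt3$. For an orientation $\vartheta$, let
\[
\Xi(\vartheta):=\{ke^{i(\vartheta+\pi/6+j\pi/3)}:0\leq j\leq5\}.
\]
These vectors have inner products in $2\pi\mathbb Z$ with the vectors of a hexagonal lattice of orientation $\vartheta$. Hence the function
\[
F_p(z):=\sum_{\xi\in\Xi(\theta(p))}e^{i\xi\cdot(z-p)}
\]
is unchanged if, in the exponent, $p$ is replaced by another point of $\Lambda_p$. It satisfies $(\Delta+k^2)F_p=0$.

Fix a smooth $\phi\geq0$ that is supported in $B(0,2)$ and equals $1$ on $B(0,1)$. The functions $\phi_p(z):=\phi(z-p)/\sum_{q\in X}\phi(z-q)$ form a partition of unity, and their first two derivatives are bounded by an absolute constant. We define
\[
f:=\sum_{p\in X}\phi_pF_p,\qquad g:=(\Delta+k^2)f .
\]

\begin{prop}\label{prop:f}
We have $|f|\leq6$. For $z\in V_p$ and $K\geq1$,
\[
|g(z)|\leq C\mu(B(z,6)),\qquad \sup_{B(z,K)}|f-F_p|\leq C_K\,\mu(B(z,K+6)).
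\]
In particular, $|g|\leq C$.
\end{prop}

\begin{proof}
Write $f-F_p=\sum_q\phi_q(F_q-F_p)$. On $B(q,2)$, the function $F_q-F_p$ and its first two derivatives are bounded by $C(\dist(q,\Lambda_p)+|\theta(q)-\theta(p)|)$. Only points $q\in B(p,3)$ contribute at $z$, and only points $q\in B(p,K+3)$ contribute on $B(z,K)$. Now apply Proposition~\ref{prop:patch}(1), noting that $g=(\Delta+k^2)(f-F_p)$.
\end{proof}

Fix a smooth radial function $\chi$ with values in $[0,1]$ that equals $1$ on the closed unit disc and is supported in $B(0,6/5)$. Given $\omega\in\mathbb R$ and $s\in(0,\frac14]$, put $\xi_0:=ke^{i(\omega+\pi/6)}$. Let $\xi(z)$ be an element of $\Xi(\theta(z))$ nearest to $\xi_0$, and define the vector field
\[
W(z):=\chi\Bigl(\frac{\xi(z)-\xi_0}{ks}\Bigr)^2\xi(z).
\]
Then
\begin{equation}\label{eq:W}
|W|=k\ \text{ where }|\theta-\omega|\leq s,\qquad W=0\ \text{ where }|\theta-\omega|>\tfrac32s .
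\end{equation}

\begin{prop}\label{prop:flux}
Let $\lambda\in\{1,e^{i\pi/3}\}$, and suppose $\mu(B(0,L))\leq\varepsilon L$ with $\varepsilon\leq1$. There is a smooth vector field $J_\lambda$ with $|J_\lambda|\leq C$ such that, for each $\rho<1$,
\[
\frac1{L^2}\int_{B(0,L)}|J_\lambda-\lambda W|=o(1),\qquad
\frac1L\int_{B(0,\rho L)}|\dv J_\lambda|\leq C\varepsilon+o(1).
\]
Here $C$ is absolute. The terms $o(1)$ tend to $0$ as $L\to\infty$ for fixed $s$ and $\rho$, uniformly in $X$ and $\omega$.
\end{prop}

\begin{proof}
Let $G$ be the Schwartz function whose convolution multiplies $e^{i\xi\cdot z}$ by $\chi((\xi-\lambda\xi_0)/(ks))$. It is a modulated dilate of a fixed function, so
\[
\|G\|_1+\|\nabla G\|_1\leq C
\]
independently of $s$ and $\omega$. Put $u:=G*f$ and $J_\lambda:=\im(\bar u\,\nabla u)$. Then $u$, $\nabla u$ and $J_\lambda$ are bounded by $C$.

Since $\Delta u=-k^2u+G*g$, we have
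\[
|\dv J_\lambda|=|\im(\bar u\,\Delta u)|=|\im(\bar u\,(G*g))|\leq C\,|G|*|g| .
\]
By Proposition~\ref{prop:f}, the integral of $|g|$ over $B(0,L-6)$ is at most $C\varepsilon L$, and $g$ is bounded elsewhere. Therefore
\[
\int_{B(0,\rho L)}|\dv J_\lambda|\leq C\varepsilon L+CL^2\int_{|y|\geq(1-\rho)L-6}|G(y)|\,dy .
\]
The rapid decay of $G$ gives the second estimate.

For the first estimate, let $z\in V_p$. An element of $\Xi(\theta(p))$ nearest to $\lambda\xi_0$ is $\lambda\xi(z)$. The other five are at distance at least $2k\sin(\pi/12)>\frac65ks$ from $\lambda\xi_0$. So $u_p:=G*F_p$ is a single plane wave, and $\im(\bar u_p\nabla u_p)=\lambda W(z)$ because $\chi$ is radial.

Put $t_K:=\int_{|y|\geq K}(|G|+|\nabla G|)$. Comparing $u$ with $u_p$ by Proposition~\ref{prop:f} gives
\[
|J_\lambda(z)-\lambda W(z)|\leq Ct_K+C_K\,\mu(B(z,K+6)).
\]
Integrate this over $B(0,L-K-6)$, and use boundedness on the rest of $B(0,L)$. The result is at most $Ct_KL^2+C'_KL$. Since $t_K\to0$ as $K\to\infty$, uniformly in $\omega$, the first estimate follows.
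\end{proof}

\begin{prop}\label{prop:dichotomy}
For every $\alpha>0$ there is an $\varepsilon>0$ such that the following holds for every $s\in(0,\frac14]$ and all $L\geq L(\alpha,s)$. If $\mu(B(0,L))\leq\varepsilon L$, and $|\theta-\omega|\leq s$ on at least a third of $B(0,L)$, then $|\theta-\omega|\leq\frac32s$ on a proportion at least $1-\alpha$ of $B(0,L)$.
\end{prop}

\begin{proof}
Suppose not. Then for $\varepsilon=1/n$ there is an $s_n$ admitting counterexamples with arbitrarily large $L$. Choose one with $L=L_n$ so large that both terms $o(1)$ in Proposition~\ref{prop:flux}, for $\rho=1-1/n$, are at most $1/n$.

On the unit disc $D$, put $W_n(z):=W(L_nz)$ and $J_{n,\lambda}(z):=J_\lambda(L_nz)$. These fields are uniformly bounded, so
\[
J_{n,\lambda}-\lambda W_n\to0\ \text{ in }L^{3/2}(D),\qquad
\dv J_{n,\lambda}\to0\ \text{ in }L^1_{\rm loc}(D).
\]
In the plane, $L^1$ embeds in $W^{-1,3/2}$, by duality from $W^{1,3}\subseteq L^\infty$. Hence $\dv(\lambda W_n)\to0$ in $W^{-1,3/2}_{\rm loc}(D)$ for both values of $\lambda$. Now $i$ is a real combination of $1$ and $e^{i\pi/3}$, and $\dv(iW_n)=-\curl W_n$. So $\dv W_n$ and $\curl W_n$ both tend to $0$ in that space.

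Pass to a subsequence with a weak-$*$ limit $W_\infty$. This limit has zero divergence and zero curl, so $\overline{W_\infty}$ is holomorphic. Also $W_n\to W_\infty$ in $W^{-1,3/2}_{\rm loc}(D)$, by Rellich's theorem. The standard Calder\'on--Zygmund estimate for compactly supported fields,
\[
\|Z\|_{L^{3/2}}\leq C\bigl(\|\dv Z\|_{W^{-1,3/2}}+\|\curl Z\|_{W^{-1,3/2}}+\|Z\|_{W^{-1,3/2}}\bigr),
\]
applied to smooth cut-offs of $W_n-W_\infty$, shows that $W_n\to W_\infty$ in $L^{3/2}_{\rm loc}(D)$. We may therefore assume convergence almost everywhere.

By \eqref{eq:W}, each $W_n$ vanishes on a proportion at least $\alpha$ of $D$. So $W_\infty$ vanishes on a set of positive area, and hence identically. But $|W_n|=k$ on a third of $D$ for every $n$, a contradiction.
\end{proof}

Because $\varepsilon$ does not depend on $s$, this proposition can be iterated.

\begin{thm}\label{thm:crystal}
For every $\alpha>0$ there is an $\varepsilon>0$ such that the following holds for every $t>0$ and all $L\geq L_0(\alpha,t)$. If $X$ is maximal and $B$ is a disc of radius $L$ with $\mu(B)\leq\varepsilon L$, then there is an orientation $\omega$ with $|\theta-\omega|\leq t$ on a proportion at least $1-\alpha$ of $B$.
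\end{thm}

\begin{proof}
We may assume $\alpha\leq\frac13$. Three arcs of radius $s=\frac14$ cover $\mathbb R/\frac\pi3\mathbb Z$, so $\theta$ lies in one of them on a third of $B$. By Proposition~\ref{prop:dichotomy}, it lies in the concentric arc of radius $\frac32s$ on a proportion $1-\alpha\geq\frac23$ of $B$. It therefore lies in one half of that arc, which has radius $\frac34s$, on a third of $B$. Repeat with $\frac34s$ in place of $s$ until $\frac32s\leq t$. Only finitely many values of $s$ are used, and they determine $L_0$.
\end{proof}

\section{Closing the gaps of an interstice}\label{sec:walls}

We now show that closing bounded gaps between three large circles loses only as many small circles as the lost area accounts for, up to an error $o(R)$. The following observation supplies the translations we need.

\begin{prop}\label{prop:minkowski}
For $M\geq1$ and $\tau\in(0,1)$ there is a constant $C'=C'(M,\tau)$ with the following property. Let $\Lambda\ni0$ be a hexagonal lattice and $K\geq1$. For every unit vector $n$ outside at most $C'$ arcs, each of length at most $C'/K$, the set $\{\ell\cdot n:\ell\in\Lambda,\ |\ell|\leq K\}$ meets every closed subinterval of $[0,M+1]$ of length $\tau$.
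\end{prop}

\begin{proof}
The rectangle $|z\cdot n|\leq\tau$, $|z\cdot in|\leq1/\tau$ has area $4>4a$. By Minkowski's theorem it contains a non-zero $\ell_0\in\Lambda$. Then $|\ell_0|\leq2/\tau$, and we may assume $x:=\ell_0\cdot n\in[0,\tau]$.

If $x\geq2(M+1)/(\tau K)$, then the vectors $j\ell_0$ with $0\leq j\leq(M+1)/x$ have length at most $K$, and the numbers $jx$ meet every such interval. Otherwise $n$ is within an angle $\pi(M+1)/(\tau K)$ of a normal to one of the finitely many non-zero lattice vectors of length at most $2/\tau$.
\end{proof}

\begin{prop}\label{prop:walls}
Fix $M\geq1$. As $R\to\infty$, uniformly over the triangles $T$ with sides in $[2R,2R+M]$,
\[
a\,N(T)\leq a\,N(T_0)+|T|-|T_0|+o(R).
\]
\end{prop}

\begin{proof}
Fix $\tau\leq\frac1{10}$ with $1/\tau$ an integer. It suffices to prove the inequality, for large $R$, with $C\tau R$ in place of $o(R)$. In this proof $C$ may depend on $M$ but not on $\tau$, while constants implied by $O(\cdot)$ may depend on both.

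\smallskip
\emph{Step 1: placing the triangles.} Let $c_1,c_2,c_3$ be the vertices of $T_0$, let $e_{ij}$ be the unit vector from $c_i$ towards $c_j$, and let $2R+g_{ij}$ be the sides of $T$. Define $v_i$ by $v_i\cdot e_{ij}=g_{ij}/2$ for $j\neq i$. Then $|v_i|\leq M$, and $v_i\cdot n\geq0$ for every direction $n$ in the angle of $T_0$ at $c_i$.

The points $c_i-v_i$ have mutual distances $2R+g_{ij}+O(1/R)$. So we may place $T$ with its vertices at $c_i-v_i+O(1/R)$. The integral of $n$ over an angle of size $\pi/3$ is the unit vector along its bisector. The first variation of area therefore reads
\begin{equation}\label{eq:area}
|T|-|T_0|=R\sum_{i=1}^3\int v_i\cdot n\,d\varphi+O(1),
\end{equation}
where the $i$-th integral is over the angle at $c_i$.

Take a separated set $Y\subseteq H(T)$ with $N(T)$ points, and extend it to a maximal set $X$. Then $X\cap H(T)=Y$, and Proposition~\ref{prop:count} gives
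\begin{equation}\label{eq:waste}
\mu(H(T))\leq CR .
\end{equation}

We will modify $Y$ near each of the three large circles. Fix one of them, take its center $c_i$ as the origin, and write $v:=v_i$. Use a polar angle $\varphi$ for which $T_0$ occupies $0\leq\varphi\leq\pi/3$. For $\eta$ small in terms of $\tau$, the \emph{zone}
\[
(1-\eta)R\leq|z|\leq(1+3\eta)R,\qquad \tau/2\leq\varphi\leq\pi/3-\tau/2
\]
is at distance at least $\eta R$ from the sides of $T_0$, from the other two large discs, and from their zones. The changes in Step 4 take place inside the zone, so the three circles can be treated independently. We call the part of the zone with $|z|\geq(1+\eta)R$ the \emph{band}. For large $R$ it lies in $H(T)$.

\smallskip
\emph{Step 2: choosing good sectors.} Let $\varepsilon$ be given by Theorem~\ref{thm:crystal} for $\alpha=\tau$. Let $\sigma,\eta_0>0$ be small numbers, to be chosen in terms of $M$ and $\tau$. The bands for $\eta=4^{-j}\eta_0$ are disjoint. By \eqref{eq:waste}, one with $0\leq j\leq C/\sigma$ has wasted area at most $\sigma R$. Fix this $\eta$, which belongs to a finite set independent of $R$ and $T$, and put
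\[
\gamma:=\eta/\tau,\qquad K:=\tau^2/(10\eta),\qquad\text{so that }K\gamma=\tau/10 .
\]
For small $\eta_0$ we have $\gamma\leq\tau$ and $K\geq M+2$.

For $\varphi_0\in[\tau,\tau+\gamma]$, draw the rays at the angles $\varphi_0+l\gamma\leq\pi/3-\tau$, $l=0,1,\ldots$. We call the regions between consecutive rays \emph{sectors}. A given point of the zone lies within $K+3$ of a ray for a proportion $O(1/R)$ of the values of $\varphi_0$. By \eqref{eq:waste}, we can therefore choose $\varphi_0$ so that no ray meets $Y$ and
\begin{equation}\label{eq:rays}
\mu\bigl(\{z\in H(T):z\text{ is in the zone and within }K+3\text{ of a ray}\}\bigr)=O(1).
\end{equation}

Consider the discs of radius $\eta R$ centered on the circle $|z|=(1+2\eta)R$ at the angles $\varphi_0+j\eta\leq\pi/3-\tau$, $j=0,1,\ldots$. There are at most $2/\eta$ of them, and they lie in the band. Consecutive discs share more than a quarter of their area, and no point is in more than three. Call such a disc \emph{clean} if its wasted area is at most $\varepsilon\eta R$. At most $3\sigma/(\varepsilon\eta)$ discs are not clean, so the clean discs form at most $1+3\sigma/(\varepsilon\eta)$ runs of consecutive discs.

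Apply Theorem~\ref{thm:crystal} to each clean disc, with $t:=\tau^3\eta^2/5$. The orientations obtained for consecutive clean discs differ by at most $2t$. Hence each run has a single orientation $\omega$ such that
\begin{equation}\label{eq:run}
|\theta-\omega|\leq5t/\eta\leq\tau^3/K
\end{equation}
on a proportion at least $1-\tau$ of each of its discs. Let $\Lambda^\omega$ be the hexagonal lattice through $0$ with this orientation.

Call a sector \emph{good} if the $1/\tau+1$ discs centered in its closure are clean, and its bisecting direction avoids the exceptional arcs of Proposition~\ref{prop:minkowski} for the lattice $\Lambda^\omega$ of their run. An arc of length $C'/K$ contains at most $1+10C'/\tau$ bisecting directions. So at most $C''(1+\sigma/(\varepsilon\eta))$ sectors are not good, where $C''$ depends only on $M$ and $\tau$. Their total angle is at most $C''(\eta_0+\sigma/\varepsilon)/\tau$. We choose $\sigma$ and $\eta_0$ so that this is at most $\tau$.

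\smallskip
\emph{Step 3: choosing a cut.} Let $S$ be a good sector with bisecting direction $n$, and put $d:=v\cdot n\in[0,M]$. Choose $\ell\in\Lambda^\omega$ with
\[
|\ell|\leq K,\qquad d+2\tau\leq\ell\cdot n\leq d+3\tau .
\]
Call $q\in Y$ \emph{faulty} if $\dist(q+\ell,X)>2\tau^3$.

Let $Q$ be the part of $S$ where $|z|$ is within $\eta R/2$ of $(1+2\eta)R$. The cells of the points of $Y\cap Q$ lie in the discs of the sector. So at most $C\tau\gamma\eta R^2$ of these points violate \eqref{eq:run}. For any other $q\in Y\cap Q$, the point $q+\ell$ is within $\tau^3$ of $\Lambda_q$. By Proposition~\ref{prop:patch}(2), such a $q$ can be faulty only if $\mu(B(q,K+3))\geq\tau^3/C_{K+1}$. By \eqref{eq:waste}, this holds for $O(R)$ points. Thus $Q$ contains at most $C\tau\gamma\eta R^2$ faulty points.

Choose $b$ uniformly at random within $\eta R/4$ of $(1+2\eta)R$, and put $b':=b-d-4\tau$. By Proposition~\ref{prop:count}, the expected number of points of $Y\cap S$ with $b'<|q|<b$ is at most
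\[
(d+4\tau)(1+2\eta)\gamma R/a+O(1).
\]
The expected number of faulty points of $S$ with $b-M-2\leq|q|\leq b$ is at most $C\tau\gamma R$. We fix $b$ so that the sum of these two numbers is at most
\begin{equation}\label{eq:loss}
d\gamma R/a+C\tau\gamma R .
\end{equation}

\smallskip
\emph{Step 4: sliding the boundary layer.} Put $u:=\ell-\tau n$. Remove the points of $Y\cap S$ with $|q|<b$. In their place insert $q+u$ for every point $q$ of the original set $Y$ such that
\begin{itemize}
\item $|q|\leq b'$;
\item $q+u$ lies in $S$, at distance at least $1$ from both of its rays;
\item $q$ is not a faulty point with $|q|\geq b-M-2$.
\end{itemize}
For such $q$, the direction of $q$ is within $\gamma$ of $n$. Since $2K\gamma=\tau/5$, we have for large $R$
\begin{equation}\label{eq:radial}
\bigl|\,|q+x|-|q|-x\cdot n\,\bigr|\leq\tau/4\qquad\text{whenever }|x|\leq2K .
\end{equation}

We first check that the new points lie in $H(T_0)$. Since $q\in H(T)$, we have $|q+v|\geq R+\frac12-O(1/R)$. As $(u-v)\cdot n\geq\tau$, two applications of \eqref{eq:radial} give
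\[
|q+u|\geq|q+v|+\tau/2\geq R+\tfrac12 .
\]
Also $|q+u|<b$, so $q+u$ lies in the zone, and hence in $H(T_0)$.

Next we check separation. The new points are separated from each other and from everything outside $S$. Suppose that $p\in Y$ satisfies $|p|\geq b$ and $|p-q-u|<1$. Then $|q|\geq b-M-2$ by \eqref{eq:radial}, so $q$ is not faulty. Again by \eqref{eq:radial}, $|q+\ell|\leq b-\frac34\tau$. The point of $X$ within $2\tau^3$ of $q+\ell$ is therefore not $p$, and $y:=p-q-\ell$ satisfies $|y|\geq1-2\tau^3$. Applying \eqref{eq:radial} to $x=p-q$ and to $x=\ell$ gives $y\cdot n\geq\frac34\tau-\frac12\tau>0$. Hence
\[
|p-q-u|^2=|y+\tau n|^2\geq(1-2\tau^3)^2+\tau^2>1,
\]
a contradiction.

Finally we count the points. Let $\nu_1,\nu_2$ be the inner unit normals of the rays of $S$. The second condition on $q$ reads
\[
q\cdot\nu_j\geq x_j:=1-u\cdot\nu_j\qquad(j=1,2).
\]
We have $|x_j|\leq K+2$. Also $x_1+x_2\leq3$, because $|\nu_1+\nu_2|\leq\gamma$.

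Within $\{z\in H(T):|z|\leq b'\}$, changing the condition $z\cdot\nu_j\geq0$ to $z\cdot\nu_j\geq x_j$ removes a strip along the $j$-th ray if $x_j>0$, and adds one if $x_j<0$. The strip has area $|x_j|(b'-R)+O(1)$ and perimeter at most $C\eta R$, and its wasted area is $O(1)$ by \eqref{eq:rays}. By Proposition~\ref{prop:count}, it contains $|x_j|(b'-R)/a$ points of $Y$, up to an error $C\eta R$. The net loss from the two strips is thus at most $C\eta R=C\tau\gamma R$.

The third condition on $q$ discards $O(1)$ points outside $S$, and all other losses were counted in Step 3. So the net loss in $S$ is again bounded by \eqref{eq:loss}.

\smallskip
\emph{Step 5: conclusion.} Carry out Step 4 in every good sector at all three vertices. Then delete the remaining points that are not in $H(T_0)$. Such a point either lies within $C$ of one of the three large circles, outside its good sectors, or lies within $C$ of the midpoint of a side. There are at most $C\tau R$ of them.

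The result is a separated subset of $H(T_0)$. Since $v_i\cdot n\geq0$, the sum of $d\gamma$ over the good sectors at $c_i$ is at most $\int v_i\cdot n\,d\varphi+C\gamma$. Adding up \eqref{eq:loss} and using \eqref{eq:area}, we obtain
\[
N(T_0)\geq N(T)-(|T|-|T_0|)/a-C\tau R .\qedhere
\]
\end{proof}

\section{The maximal density is attained periodically}\label{sec:main}

Let $\mathcal T$ be the class of triangles with sides at least $2R$ and circumradius at most $2R$. Let $\mathcal E\subseteq\mathcal T$ consist of those with sides in $[2R,2.1R]$. For $T\in\mathcal T$, let $\gap(T)$ be the longest side minus $2R$, and define
\[
w(T):=\frac\pi2R^2+\frac\pi4N(T),\qquad \varrho(T):=\frac{w(T)}{|T|}.
\]
The function $N$ is upper semicontinuous, so $\varrho$ attains a maximum $\varrho^*$ on $\mathcal E$.

The altitudes of any $T\in\mathcal T$ are at least $R$. So $T$ contains three disjoint circular sectors of radius $R$ at its vertices, of total area $\pi R^2/2=\delta_1|T_0|$. Proposition~\ref{prop:count} then gives
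\[
w(T)\leq\delta_1|T|+(\delta_\infty-\delta_1)|T_0|+CR,\qquad
\varrho(T_0)\geq\delta_\infty-C/R .
\]
Consequently
\begin{equation}\label{eq:crude}
\varrho(T_0)|T|-w(T)\geq(\delta_\infty-\delta_1)\bigl(|T|-|T_0|\bigr)-CR\qquad(T\in\mathcal T).
\end{equation}

\begin{prop}\label{prop:gap}
Let $\varepsilon>0$. If $R$ is sufficiently large, then every $T\in\mathcal E$ with $\varrho(T)\geq\varrho(T_0)$ has $\gap(T)<\varepsilon$.
\end{prop}

\begin{proof}
The derivative of the area of a triangle with respect to one side is the circumradius times the cosine of the opposite angle. Hence $|T|-|T_0|\geq cR\gap(T)$ on $\mathcal E$. If $\varrho(T)\geq\varrho(T_0)$, then \eqref{eq:crude} bounds $\gap(T)$ by an absolute constant. Proposition~\ref{prop:walls} now applies, and
\[
\varrho(T_0)\bigl(|T|-|T_0|\bigr)\leq w(T)-w(T_0)\leq\delta_1\bigl(|T|-|T_0|\bigr)+o(R).
\]
Since $\varrho(T_0)\geq\delta_\infty-C/R$ and $\delta_\infty>\delta_1$, we get $|T|-|T_0|=o(R)$. So $\gap(T)=o(1)$.
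\end{proof}

For the upper bound we use a Delaunay triangulation of the large circles, as in the proof of Thue's theorem in \cite{CW}.

\begin{prop}\label{prop:upper}
If $R$ is sufficiently large, then every packing with radii in $\{R,\frac12\}$ has density at most $\varrho^*$.
\end{prop}

\begin{proof}
Extend the set of centers of the large circles to a maximal set with mutual distances at least $2R$. Insert a large circle at each new point, and delete the small circles that overlap it. By Proposition~\ref{prop:count}, each insertion deletes area at most $\delta_1\pi R^2+CR$, and so gains at least $cR^2$. Thus the density does not decrease.

The Delaunay triangles of the large centers now belong to $\mathcal T$, and every small center lies in some $H(T)$. The area covered in $[-x,x]^2$ is therefore at most $\sum w(T)+O_R(x)$, where the sum is over the triangles in that square. Call $\varrho^*|T|-w(T)$ the \emph{slack} of $T$. It suffices to move slack between adjacent triangles so that none is left negative.

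Triangles in $\mathcal E$ have non-negative slack by definition. Call $T$ \emph{flat} if it has an angle of at least $110^\circ$, and \emph{large} if it is neither flat nor in $\mathcal E$.

All angles of a triangle in $\mathcal T$ are at least $30^\circ$, so its greatest angle lies in $[60^\circ,120^\circ]$. Hence $|T|\geq|T_0|$, with equality only for $T_0$ and for the triangle with sides $2R,2R,2\sqrt3R$. By compactness and scaling, large triangles have $|T|\geq|T_0|+cR^2$. By \eqref{eq:crude}, large triangles have slack at least $cR^2$, and flat triangles have slack at least $-CR$.

The longest side of a flat triangle exceeds $3.2R$. We claim that the triangle $T'$ across this side is large. It is not in $\mathcal E$. By the Delaunay property, its angle opposite this side is at most $70^\circ$. An angle of at least $110^\circ$ at an end of this side would give $T'$ a side longer than $4R$, which is impossible. This proves the claim.

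Let each large triangle give a quarter of its slack to each flat neighbor. Then every triangle outside $\mathcal E$ is left with slack at least $cR^2$.
\end{proof}

We return to radii $1$ and $r$, and collect the preceding results.

\begin{thm}\label{thm:main}
For every $\varepsilon\in(0,1]$ there is an $r_0>0$ such that the following hold for all $r\in(0,r_0)$.
\begin{enumerate}
\item The formula \eqref{eq:main} holds, and its maximum is attained by a triangle $T$ with sides in $[2,2+\varepsilon r]$.
\item The density $\delta(r)$ is attained by a packing whose large circles are centered at the points of the lattice spanned by two sides of $T$, and which is invariant under that lattice.
\item Suppose the proportion of $[-x,x]^2$ covered by a packing with radii in $\{1,r\}$ converges to $\delta(r)$. Then all but $o(x^2)$ of its large centers in that square have six other large centers within distance $2+\varepsilon r$.
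\end{enumerate}
\end{thm}

\begin{proof}
We work in the rescaled units, in which $\varepsilon r$ becomes $\varepsilon/2$. Let $T\in\mathcal E$ have $\gap(T)\leq\frac12$. A point of $T$ within distance $1$ of a side is within
\[
\sqrt{(R+1/4)^2+1}<R+\tfrac12
\]
of a vertex. So every small circle centered in $H(T)$ lies inside $T$. Thus $N(T)$ is the number $n_r$ of the introduction, and $\varrho(T)$ is the quotient in \eqref{eq:main}.

By Proposition~\ref{prop:gap}, a triangle $T\in\mathcal E$ with $\varrho(T)=\varrho^*$ has $\gap(T)<\varepsilon/2$. Put large circles at its vertices and $N(T)$ small circles inside it. Reflect this figure in the midpoint of a side, and translate the resulting parallelogram by the lattice spanned by its sides. This is a periodic packing of density $\varrho^*$. With Proposition~\ref{prop:upper}, this proves (1) and (2).

For (3), apply the proof of Proposition~\ref{prop:upper} to the given packing. Each inserted circle gains area at least $cR^2$, so only $o(x^2)$ are inserted. The total slack in the square is also $o(x^2)$. By upper semicontinuity and Proposition~\ref{prop:gap}, the slack of triangles in $\mathcal E$ with gap at least $\varepsilon/2$ is bounded away from zero. After the transfers, the same holds for all triangles outside $\mathcal E$. So all but $o(x^2)$ triangles have gap less than $\varepsilon/2$. A vertex surrounded by such triangles has degree six, since their angles are close to $\pi/3$.
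\end{proof}

\section{Exact values of $\delta(r)$}\label{sec:exact}

The radii of a compact packing are roots of polynomials because they are determined by finitely many tangencies. Theorem~\ref{thm:main} has a similar consequence for the maximal density. Let $r_0$ be as in that theorem for $\varepsilon=1$.

\begin{prop}
Every interval $[r_1,r_0)$ with $r_1>0$ is a finite union of intervals on each of which $p(r,\delta(r)/\pi)=0$ for some non-zero integer polynomial $p$. If $r<r_0$ is algebraic, then $\delta(r)/\pi$ is algebraic, and can be computed exactly from $r$.
\end{prop}

\begin{proof}
For $r\geq r_1$, the numbers $n_r(T)$ in \eqref{eq:main} are bounded by some integer $n_1$. For each $n\leq n_1$, the existence of a triangle with sides in $[2,2+r]$ and area $A$ that holds $n$ small circles is a first-order condition on $(r,A)$ over the real field, with rational coefficients. By \eqref{eq:main} and the Tarski--Seidenberg theorem, $\delta/\pi$ agrees on $[r_1,r_0)$ with a semialgebraic function defined over $\mathbb Q$, which quantifier elimination produces. Both assertions follow.
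\end{proof}

\section{Examples}

Our first example shows that the triangle in Theorem~\ref{thm:main} cannot always be taken equilateral of side $2$.

\begin{example}\label{ex:open}
Let $n(r)$ be the number of circles of radius $r$ that fit between three mutually tangent unit circles. The best packing whose large circles form the hexagonal packing has density
\[
h(r):=\delta_1\bigl(1+2r^2n(r)\bigr).
\]
The function $n$ is non-increasing, left-continuous, integer-valued and unbounded. So there are arbitrarily small $r_*$ with $\lim_{r\downarrow r_*}h(r)<h(r_*)$.

For $r>r_*$, dilate the packing of density $h(r_*)$ by the factor $r/r_*$, and shrink its large circles back to radius $1$. This gives $\delta(r)\geq(r_*/r)^2h(r_*)$. Hence $\delta(r)>h(r)$ on an interval to the right of each $r_*$.
\end{example}

The second example shows that the order of the hypothesis in Theorem~\ref{thm:crystal} is optimal.

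\begin{example}
Fill the half-planes $\im z\geq\frac12$ and $\im z\leq-\frac12$ with hexagonal lattices of different orientations, and extend to a maximal set. Then $\mu(B(0,L))\leq CL$, while each orientation occupies asymptotically half of $B(0,L)$. So the bound $\varepsilon L$ cannot be replaced by $CL$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BF} N.~B\'edaride and Th.~Fernique, \emph{Density of binary disc packings: the 9 compact packings}, arXiv:2002.07168.

\bibitem{B} G.~Blind, \emph{\"Uber Unterdeckungen der Ebene durch Kreise}, J. Reine Angew. Math. \textbf{236} (1969), 145--173.

\bibitem{CW} H.-C.~Chang and L.-C.~Wang, \emph{A simple proof of Thue's theorem on circle packing}, arXiv:1009.4322.

\bibitem{dL} D.~de Laat, \emph{Optimal densities of packings consisting of highly unequal objects}, arXiv:1603.01094.

\bibitem{DNP} L.~De Luca, M.~Novaga and M.~Ponsiglione, \emph{$\Gamma$-convergence of the Heitmann--Radin sticky disc energy to the crystalline perimeter}, arXiv:1805.08472.

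\bibitem{F1} Th.~Fernique, \emph{Density of binary disc packings: lower and upper bounds}, arXiv:2107.14079.

\bibitem{F2} Th.~Fernique, \emph{Packing unequal disks in the Euclidean plane}, arXiv:2305.12919.

\bibitem{FHS} Th.~Fernique, A.~Hashemi and O.~Sizova, \emph{Compact packings of the plane with three sizes of discs}, Discrete Comput. Geom. \textbf{66} (2021), 613--635.

\bibitem{FKS} M.~Friedrich, L.~Kreutz and B.~Schmidt, \emph{Emergence of rigid polycrystals from atomistic systems with Heitmann--Radin sticky disk energy}, arXiv:2006.01558.

\bibitem{Ha} T.~C.~Hales, \emph{Cannonballs and honeycombs}, Notices Amer. Math. Soc. \textbf{47} (2000), 440--449.

\bibitem{He} A.~Heppes, \emph{Some densest two-size disc packings in the plane}, Discrete Comput. Geom. \textbf{30} (2003), 241--262.

\bibitem{K} T.~Kennedy, \emph{Compact packings of the plane with two sizes of discs}, Discrete Comput. Geom. \textbf{35} (2006), 255--267.

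\bibitem{K2} T.~Kennedy, \emph{A densest compact planar packing with two sizes of discs}, arXiv:math/0412418.

\bibitem{M3} M.~Messerschmidt, \emph{On compact packings of the plane with circles of three radii}, arXiv:1709.03487.

\bibitem{Mn} M.~Messerschmidt, \emph{The number of configurations of radii that can occur in compact packings of the plane with discs of $n$ sizes is finite}, arXiv:2110.15831.

\bibitem{RS} W.~T.~Read and W.~Shockley, \emph{Dislocation models of crystal grain boundaries}, Phys. Rev. \textbf{78} (1950), 275--289.

\bibitem{UST} O.~U.~Uche, F.~H.~Stillinger and S.~Torquato, \emph{Concerning maximal packing arrangements of binary disk mixtures}, Physica A \textbf{342} (2004), 428--446.

\end{thebibliography}

\end{document}
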